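\documentclass[aps,prb,onecolumn,eqsecnum,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\e}{\varepsilon}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Cov}{\mathsf{C}}
\newcommand{\eq}{\mathrm{eq}}

\begin{document}
\title{Exact dephasing rate of a quasi-one-dimensional wire in a slow diffusive bath}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the dephasing of weak localization in a quasi-one-dimensional wire by the diffusive, non-Markovian bath that short-ranged interactions generate. Davis and Foster treated this bath through second order in its coupling $\Gamma_t$. Their expansion yields no dephasing rate for the diffusive bath alone, and it requires weak coupling when a Coulomb bath is also present. We obtain the rate nonperturbatively in both cases, in the limit where the ratio $\beta=D_t/D$ of the bath and Cooperon diffusion constants is small. This is the limit of strong ferromagnetic exchange. For the diffusive bath alone we prove that $1/\tau_\phi\simeq c_0\,\beta^{2/9}(\Gamma_t^2/D)^{1/3}$, where $c_0\approx1.367$ is given in closed form. With a Coulomb bath at any fixed ratio of couplings, the excess over the Altshuler-Aronov-Khmelnitsky rate obeys the same law with $c_0$ replaced by $4^{-1/9}c_0$. A single variational problem interpolates between the two cases. It describes a Cooperon that is trapped in a region where the bath stays anomalously quiet. The exponent $2/9$ differs from the predictions of perturbation theory and of both standard self-consistent schemes. Near the Stoner instability, it makes the rate grow as the $4/9$ power of the triplet interaction strength.
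\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Weak localization arises from the interference of time-reversed diffusive paths, and it is limited by the noise that destroys their relative phase. For a quasi-one-dimensional (quasi-1D) wire with screened Coulomb interactions, this noise is white in time. Altshuler, Aronov, and Khmelnitsky (AAK) used that fact to obtain the dephasing rate $1/\tau_\phi$ exactly \cite{AAK}. Short-ranged interactions, including spin exchange, instead couple the Cooperon to a conserved density that diffuses \cite{NZA}. The resulting bath has a long memory, and the Cooperon becomes a strongly self-interacting polymer loop \cite{LF}.

The closest earlier work is that of Davis and Foster \cite{DF}. For the diffusive bath alone, they obtained a short-time expansion that does not define a rate, and they left the long-time problem open. They then added the Coulomb bath and computed the correction to the AAK rate through second order in the ratio of the two couplings. They found that the coefficients of this series remain nonzero when the bath becomes slow. They concluded that the suppression of dephasing predicted there by a self-consistent calculation is spurious.

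In this work we solve both problems for a slow bath, without expanding in its coupling. We derive upper and lower bounds on the rate that coincide as $\beta=D_t/D\to0$. The contribution of the diffusive bath vanishes as $\beta^{2/9}$, and we find its exact coefficient. The suppression is therefore real, although the self-consistent exponent is wrong. The reason is that the long-time Cooperon comes from rare histories in which the bath stays quiet over a finite region.

Several ingredients come from other problems. Silvestrov showed that the tail states of a static imaginary random potential occupy large regions where the potential is nearly constant \cite{Silvestrov}. Recent work on charge-conserving circuits found that local coherences bind to nearly empty ``voids'' and form polarons \cite{Voids1,Voids2,Voids3}. That mechanism relies on density fluctuations that reach a vacuum state, whereas our bath is Gaussian and has no such state. It is also known that a rapidly oscillating imaginary potential acts as a real absorbing one \cite{GuBal,BalZhang}. We need a version of this statement that applies to exponentially rare configurations. Finally, our variational problem is analogous to those of the strong-coupling polaron \cite{DV} and of random walks in bounded random potentials \cite{BK}. To our knowledge, the dephasing law itself is new.

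\subsection{Outline}

Sec.~\ref{Review} defines the model. Sec.~\ref{Results} states the results and compares them with earlier calculations. Sec.~\ref{Calculation} proves the two bounds, and Sec.~\ref{Discussion} discusses their scope. Appendix~\ref{AppVar} solves the variational problem in its two limits. Appendices~\ref{AppHom}--\ref{AppQuiet} prove the three lemmas used in Sec.~\ref{Calculation}.

\section{Dephasing by diffusive and Markovian baths (review)}\label{Review}

We use the model of Ref.~\cite{DF}. The Cooperon $\cc(\eta)$ at virtual time $\eta$ is a sum over closed diffusive loops. Folding the loop gives two independent Brownian particles $x_{1,2}(t)$, each with generator $D\partial_x^2$. They start together at $t=0$ and meet again at $t_f=\eta/2$. Let $\rho=x_1-x_2$ and $R=(x_1+x_2)/2$, and let $\mathbb E$ denote the path average. Then
\begin{equation}\label{Zdef}
\cc(\eta)=\frac D2\,Z(\eta/2),\qquad
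Z(t_f)=\mathbb E\left[\exp\left(-S-\frac{2\Gamma_M}{D}\int_0^{t_f}|\rho|\,dt\right)\delta\big(\rho(t_f)\big)\right].
\end{equation}
Here $\Gamma_M\ge0$ is the coupling to the Markovian Coulomb bath. The diffusive bath has noise kernel $2\Gamma_tD_tk^2/(\omega^2+D_t^2k^4)$, which gives the action
\begin{equation}\label{Sdef}
S=\Gamma_t\int\frac{dk}{2\pi}\int_0^{t_f}\!dt\int_0^{t_f}\!dt'
\left[e^{-D_tk^2|t-t'|}-e^{-D_tk^2(t+t')}\right]\mu_k(t)\,\mu_k^*(t'),
\qquad \mu_k=e^{ikx_1}-e^{ikx_2}.
\end{equation}
For spin exchange with triplet coupling $\gamma_t$ and bare spin susceptibility $\chi_0$,
\begin{equation}\label{Physical}
\beta\equiv\frac{D_t}{D}=\frac1{1-\gamma_t},\qquad
\Gamma_t=\frac{3\gamma_t^2k_BT}{(1-\gamma_t)\chi_0},
\end{equation}
while $\Gamma_M$ does not depend on $\gamma_t$. The Stoner instability is approached as $\gamma_t\to-\infty$.

The dephasing rate is $1/\tau_\phi=-\lim_{\eta\to\infty}\eta^{-1}\log\cc(\eta)$. We do not assume that this limit exists at fixed $\beta$: every statement below holds for both the upper and the lower limit. For $\Gamma_t=0$ the rate is \cite{AAK}
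\begin{equation}
1/\tau_{\rm AAK}=|\alpha_0'|\,(\Gamma_M^2/D)^{1/3}.
\end{equation}
We write $\alpha'_0\approx-1.019$ and $\alpha_0\approx-2.338$ for the first zeros of $\mathrm{Ai}'$ and $\mathrm{Ai}$.

\section{Dephasing by a slow bath: Results}\label{Results}

The strength of the Coulomb bath enters through the dimensionless parameter
\begin{equation}
g=2\beta^{-1/3}\,\Gamma_M/\Gamma_t .
\end{equation}
Let $\e_0=|\alpha_0'|(2g^2)^{1/3}$ be the ground-state energy of $-2\partial_\rho^2+g|\rho|$. For a two-particle wave function $\Phi(x_1,x_2)$, define the energy and the total density
\begin{equation}
\cE(\Phi)=\int\!dx_1dx_2\left[|\nabla\Phi|^2+(g|\rho|-\e_0)|\Phi|^2\right],\qquad
n_\Phi(x)=\int\!dy\left[|\Phi(x,y)|^2+|\Phi(y,x)|^2\right].
\end{equation}
The variational problem is
\begin{equation}\label{Edef}
E(g)=\inf_{\|\Phi\|=1}\left\{\cE(\Phi)+\kappa\int n_\Phi^{3/4}\,dx\right\},\qquad
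\kappa=\frac{8^{3/4}I}{3\pi},\qquad
I=\int_0^\infty\!\frac{dp}{\sqrt{1+p^4}}=\frac{\Gamma(1/4)^2}{4\sqrt\pi}.
\end{equation}
We write $E(\infty)$ for its limit at large $g$.

\medskip\noindent\textbf{Theorem.} \emph{Let $\beta\to0$ with $\Gamma_M/\Gamma_t$ bounded, and suppose that $g\to g_*\in[0,\infty]$. Then}
\begin{equation}\label{Main}
\frac1{\tau_\phi}=\frac1{\tau_{\rm AAK}}+\left[\frac{E(g_*)}2+o(1)\right]\beta^{2/9}\left(\frac{\Gamma_t^2}{D}\right)^{1/3}.
\end{equation}
\emph{The two limiting coefficients are}
\begin{equation}\label{Constants}
c_0\equiv\frac{E(0)}2=\left[\frac{25}{7^7}\left(\frac3{2\pi}\right)^{10}\Gamma(1/4)^{16}\right]^{1/9}\approx1.367,
\qquad
c_\infty\equiv\frac{E(\infty)}2=4^{-1/9}c_0\approx1.172 .
\end{equation}

Three cases are of particular interest. For the diffusive bath alone, $g=0$ and
\begin{equation}\label{Pure}
1/\tau_\phi\simeq c_0\,\beta^{2/9}(\Gamma_t^2/D)^{1/3}.
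\end{equation}
For both baths at any fixed ratio $r=\Gamma_t/\Gamma_M$, we have $g\to\infty$ and
\begin{equation}\label{Dual}
1/\tau_\phi-1/\tau_{\rm AAK}\simeq c_\infty\,r^{2/3}\beta^{2/9}(\Gamma_M^2/D)^{1/3}.
\end{equation}
Finally, along the physical family in Eq.~(\ref{Physical}), $\Gamma_t$ grows as $|\gamma_t|$ and $g\to0$. The Coulomb bath then drops out at leading order:
\begin{equation}\label{Stoner}
\frac1{\tau_\phi}\simeq\frac{c_0}{D^{1/3}}\left(\frac{3k_BT}{\chi_0}\right)^{2/3}|\gamma_t|^{4/9},\qquad\gamma_t\to-\infty .
\end{equation}

The exponent can be understood from an estimate, which the proof does not use. Confining the particles to a length $\ell$ costs a rate $D/\ell^2$. A bath mode with wave number $k$ in this region dephases them at a rate $\Gamma_t/(Dk^2\ell)$, and it relaxes at a rate $D_tk^2$. These rates cross at $k_*=(\Gamma_t/DD_t\ell)^{1/4}$. For each of the $k_*\ell$ modes below $k_*$, it is cheaper to keep the mode quiet, at a cost $D_tk_*^2$ per unit time. The total rate is therefore
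\begin{equation}
D/\ell^2+(\beta\ell)^{1/4}\,\Gamma_t^{3/4}D^{-1/2}.
\end{equation}
It is smallest at $\ell\sim\beta^{-1/9}(D^2/\Gamma_t)^{1/3}$, where it scales as in Eq.~(\ref{Pure}). The number of quiet modes is then of order $\beta^{-1/3}$. This is the large parameter that controls the calculation.

\subsection{Comparison with perturbative and self-consistent calculations}

Table~\ref{Compare} compares our results with the three calculations in Ref.~\cite{DF}. The self-consistent Born approximation (SCBA) gives $1/\tau_\phi=[\Gamma_t^2/(D+D_t)]^{1/3}$, which overestimates Eq.~(\ref{Pure}) by a factor that diverges as $\beta^{-2/9}$. Cutting off the bath frequencies at $1/\tau_\phi$ underestimates it by a factor that diverges as $\beta^{-1/9}$.

\begin{table}[h]
\begin{tabular}{l|c|c|c}
 & Diffusive bath alone & Excess rate at fixed $r$ & Stoner limit\\ \hline
Cumulant expansion & no rate & $\beta^0$ & outside its range\\
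SCBA & $\beta^0$ & --- & $|\gamma_t|^{2/3}$\\
Frequency cutoff & $\beta^{1/3}$ & $\beta^{1/2}$ & $|\gamma_t|^{1/3}$\\
This work & $\beta^{2/9}$ & $\beta^{2/9}$ & $|\gamma_t|^{4/9}$
\end{tabular}
\caption{Scaling of the dephasing rate for a slow bath. The first two columns are at fixed $\Gamma_t$.}\label{Compare}
\end{table}

The series of Ref.~\cite{DF} for the left side of Eq.~(\ref{Dual}) is $(\Gamma_M^2/D)^{1/3}[r\,\mathcal C_1(\beta)-r^2\mathcal C_2^{(T)}(\beta)+\cdots]$, with $\mathcal C_1(0)>0$. Eq.~(\ref{Dual}) shows that this series is not uniform in $\beta$. For any fixed $r>0$, however small, the full excess rate tends to zero as $\beta\to0$. The ``rephasing'' found at second order in Ref.~\cite{DF} is thus the beginning of a complete cancellation of the first-order term.

The nonuniformity is already visible in the amplitudes $C_7$ and $C_8$ of Ref.~\cite{DF}. When the middle state is the Airy ground state, their integrands contain the denominator $\frac12(k_1+k_2)^2+\beta(k_1^2+k_2^2)$. Their numerators do not vanish along $k_1=-k_2$, so these terms grow as $\beta^{-1/2}$.

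\section{Dephasing by a slow bath: Calculation}\label{Calculation}

\subsection{General method}

Set $N=\beta^{-1/3}$. We measure length in units of $\ell_0=\beta^{-1/9}(D^2/\Gamma_t)^{1/3}$ and time in units of $\ell_0^2/D$. Then
\begin{equation}
D=1,\qquad\Gamma_t=N,\qquad D_t\equiv\nu=N^{-3},
\end{equation}
and the Coulomb potential in Eq.~(\ref{Zdef}) is $g|\rho|$. The hypothesis of the theorem gives $\e_0\le CN^{2/3}$. Throughout, $C$ and $c$ denote positive constants that are independent of $N$. Let $\Lambda_\pm$ be the upper and lower limits of $-t_f^{-1}\log Z(t_f)$. Eq.~(\ref{Main}) is equivalent to
\begin{equation}\label{Goal}
\Lambda_\pm=\e_0+E(g_*)+o(1),\qquad N\to\infty .
\end{equation}

We represent the bath as the gradient of a real Gaussian field $A(t,x)$, whose average we denote by $\langle\cdots\rangle$. The particles acquire the phase $\Theta_A=\int dt\,[A'(t,x_1)-A'(t,x_2)]$, where a prime means $\partial_x$. Let $J\subset\mathbb R$ be a bounded open set. On $L^2(J\times J)$ with Dirichlet boundary conditions, define
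\begin{equation}
H_0=-\nabla^2+g|\rho|-\e_0\ge0,\qquad H[V]=H_0+V(x_1)+V(x_2).
\end{equation}
Let $K_A(t,t')$ be the propagator of
\begin{equation}
\partial_tF=-H_0F-i\left[A'(t,x_1)-A'(t,x_2)\right]F .
\end{equation}
It satisfies $\|K_A\|\le1$. By the Feynman-Kac formula, $e^{-\e_0t}K_A(t,0)$ is the sum of $\exp(-\int g|\rho|-i\Theta_A)$ over paths that stay in $J$.

The first lemma replaces the imaginary potential by the real potential $A^2$. Its constants do not depend on the size of $A$, which allows us to use it for atypical fields.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $A_*(x)=a'(x)$ be smooth. Suppose that $|a|\le\delta_1$ and $|A(t,\cdot)-A_*|\le\delta_2$ on $J$ for $0\le t\le1$. Then}
\begin{equation}\label{L1a}
\big\|K_A(1,0)-e^{-H[A_*^2]}\big\|\le C\big(\delta_1\sqrt{1+\e_0}+\delta_2\big).
\end{equation}
\emph{If $V_1,V_2\ge0$ are bounded and $V_1-V_2=f'$ with $|f|\le\delta_3$, then $\|e^{-H[V_1]}-e^{-H[V_2]}\|\le C\delta_3$. Here $C$ is an absolute constant.}\medskip

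The second lemma bounds the average over $A$ by a local expression, for an arbitrary space-time profile.

\medskip\noindent\textbf{Lemma 2.} \emph{Let $A=\sum_je_j(t)A_j(x)$ be a finite sum. Let the $e_j$ be real and orthonormal, and let the $A_j$ be independent stationary Gaussian fields with piecewise continuous, compactly supported spectral densities $b_j(k)$. For any compactly supported step function $q(t,x)\ge0$,}
\begin{equation}\label{L2}
-\log\left\langle e^{-\int dt\,dx\,qA^2}\right\rangle\ge\frac12\int dt\,dx\sum_je_j(t)^2\int\frac{dk}{2\pi}\log\big[1+2q(t,x)\,b_j(k)\big].
\end{equation}

We also use a standard consequence of Dudley's bound and the Borell-TIS inequality \cite{AT}. Consider a centered Gaussian field $X(z)$ on a planar domain of diameter at most $N^C$. Suppose that its standard deviation is at most $\sigma$, with $\sigma\ge N^{-C}$, and that its rms increments are at most $N^C|z-z'|^{1/4}$. Then for $y\ge0$,
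\begin{equation}\label{Borell}
\mathrm{Prob}\left(\sup|X|>C'\sigma\sqrt{\log N}+y\right)\le2e^{-y^2/2\sigma^2}.
\end{equation}

\subsection{Lower bound on the rate}

Put $M=E(g_*)$. Fix a small $\epsilon>0$ and a large $Q$. We divide time into windows of length $t_w=s\lceil N\rceil$, where $s=\lceil N^{0.1}\rceil$.

\emph{Independent windows.} The bracket in Eq.~(\ref{Sdef}) is $2\nu k^2$ times the Green's function of $-\partial_t^2+\nu^2k^4$ on the half line, with a Dirichlet condition at $t=0$. Hence
\begin{equation}
S=2N\nu\int\frac{dk}{2\pi}\,k^2\sup_{h(0)=0}\int_0^\infty\!dt\left[2\re(h^*\mu_k)-|\dot h|^2-\nu^2k^4|h|^2\right],
\end{equation}
where $\mu_k=0$ for $t>t_f$. We lower $S$ by keeping only the band $N/Q\le|k|\le QN$ and by restricting $h$. In each complete window, we take $h$ in the span of
\begin{equation}
e_j(t)=\sqrt{2/t_w}\,\sin\omega_jt,\qquad\omega_j=\pi j/t_w\le Q/N,
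\end{equation}
and elsewhere we set $h=0$. This gives $S\ge\sum_wS_w$, where $S_w$ depends only on the path in window $w$. Moreover $e^{-S_w}=\langle e^{-i\Theta_A}\rangle$, with $A$ as in Lemma 2 and
\begin{equation}
b_j(k)=\frac{4}{(N\omega_j)^2+(k/N)^4}
\end{equation}
in the band. Let $\theta$ be the supremum of $\mathbb E\exp(-S_w-\int_0^{t_w}g|\rho|)$ over the two starting points. The density of $\rho$ is less than one after unit time. The Markov property therefore gives $Z(t_f)\le\theta^{\lfloor(t_f-1)/t_w\rfloor}$, so that $\Lambda_-\ge-t_w^{-1}\log\theta$.

Let $J$ consist of the points within $N^2$ of either starting point. The probability of leaving $J$ during a window is less than $e^{-N^2}$. We bound the first unit of time by the free heat kernel and apply the Cauchy-Schwarz inequality at the final time. Uniformly in the starting points,
\begin{equation}\label{thetaBound}
\mathbb E\,e^{-S_w-\int g|\rho|}\le e^{-N^2}+CN^2e^{-\e_0(t_w-1)}\big\langle\|K_A(t_w,1)\|\big\rangle .
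\end{equation}

\emph{Reduction to a real potential.} Since $A$ has no small wave numbers, it has a stationary antiderivative $a$. The fields $A$, $Na$, and $N\partial_tA$ have bounded variances. By Eq.~(\ref{Borell}), all three are at most $N^{0.6}$ in modulus on $[0,t_w]\times J$, except with probability $e^{-cN^{1.2}}$. This probability is much smaller than $e^{-Mt_w}$, and $\|K_A\|\le1$, so we can discard the exceptional event.

Divide the window into steps of length $s$. In step $m$, set $A_m=A(ms,\cdot)$, and let $\lambda_m$ be the lowest eigenvalue of $H[A_m^2]$. Lemma 1 applies to every unit time interval in this step, with $A_*=A_m$, $\delta_1=N^{-0.4}$, and $\delta_2=2N^{-0.3}$. The error tends to zero, because $\delta_1\sqrt{1+\e_0}\le CN^{-1/15}$. Each unit propagator thus has norm at most $e^{-\lambda_m}+o(1)$, and
\begin{equation}\label{Steps}
\|K_A(t_w,1)\|\le\exp\Big[-s\sum_{m=1}^{\lceil N\rceil-1}\min(\lambda_m,M)+o(t_w)\Big].
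\end{equation}

\emph{A finite set of density profiles.} We claim that there is a set $\mathcal Q$ of at most $CN^4$ nonnegative step functions with the following property. For every $A_m$, some $q\in\mathcal Q$ satisfies
\begin{equation}\label{Net}
\min(\lambda_m,M)\ge M-3\epsilon+\int dx\left[qA_m^2-\kappa q^{3/4}\right].
\end{equation}
If $\lambda_m\ge M$, take $q=0$. Otherwise, let $\zeta_i$ be translates of a smooth bump with $\sum_i\zeta_i^2=1$ and $\sum_i\zeta_i'^2\le\epsilon/2$. Multiply the ground state of $H[A_m^2]$ by $\zeta_i(x_1)\zeta_j(x_2)$ and normalize. By the IMS localization formula \cite{CFKS}, one choice of $(i,j)$ gives a state $\Phi$ with
\begin{equation}
\cE(\Phi)+\int n_\Phi A_m^2\le\lambda_m+\epsilon .
\end{equation}
The density $n_\Phi$ is supported on two intervals of fixed length. Eq.~(\ref{HO}) bounds $\sqrt{n_\Phi}$ in $H^1$, so these densities are uniformly bounded and equicontinuous. Round $n_\Phi$ down to a step function $q$, using a fixed mesh in both position and value. For a fine enough mesh, $\kappa\int q^{3/4}\ge\kappa\int n_\Phi^{3/4}-\epsilon$. Eq.~(\ref{Net}) now follows from $q\le n_\Phi$, Eq.~(\ref{Edef}), and $E(g)\ge M-\epsilon$ for large $N$ [Appendix~\ref{AppVar}]. There are $O(N^4)$ choices of $(i,j)$, and a bounded number of shapes for each. The values and the support sizes of the $q$'s are bounded independently of $N$ and $Q$.

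\emph{Average over the bath.} Within step $m$ we have $A_m^2\ge(1-Q^{-1})A(t,\cdot)^2-Q\delta_2^2$. Insert this and Eq.~(\ref{Net}) into Eq.~(\ref{Steps}), and sum over all sequences of profiles. There are $(CN^4)^{\lceil N\rceil}=e^{o(t_w)}$ such sequences. Each defines a step function $q(t,x)$, and
\begin{equation}\label{Union}
\big\langle\|K_A(t_w,1)\|\big\rangle\le e^{-(M-3\epsilon)t_w+o(t_w)}\max_q\,
e^{\kappa\int dt\,dx\,q^{3/4}}\left\langle e^{-(1-Q^{-1})\int dt\,dx\,qA^2}\right\rangle .
\end{equation}
We apply Lemma 2 to the last factor and write $e_j^2=(1-\cos2\omega_jt)/t_w$. The $k$ integral in Eq.~(\ref{L2}) is $O(N)$ and decreases with $j$. Summation by parts then bounds the cosine term by $CN/[t_w\sin(\pi t/t_w)]$. This tends to zero outside a vanishing fraction of the window, and we drop the nonnegative integrand on that fraction. The other term is a Riemann sum in $v=N\omega$, with $p=k/N$. As $N\to\infty$ and then $Q\to\infty$, the integrand of $\int dt\,dx$ tends to
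\begin{equation}\label{kappa}
\frac12\int\frac{dv\,dp}{(2\pi)^2}\log\left(1+\frac{8q}{v^2+p^4}\right)
=\frac12\int\frac{dp}{2\pi}\left(\sqrt{p^4+8q}-p^2\right)=\kappa q^{3/4}.
\end{equation}
The convergence is uniform, since $q$ takes finitely many values. For large $Q$ and $N$, the maximum in Eq.~(\ref{Union}) is therefore at most $e^{\epsilon t_w}$. Eq.~(\ref{thetaBound}) gives $\Lambda_-\ge\e_0+M-4\epsilon-o(1)$. This is the lower bound in Eq.~(\ref{Goal}).

\subsection{Upper bound on the rate}

We now use a longer window, $t_w=\lceil N^2\rceil$.

\emph{Reduction to one window.} Let $S^\eq$ be the action (\ref{Sdef}) without the second term in the bracket, and let $Z^\eq$ be the corresponding path integral. The omitted term is minus a sum of squares, so $Z\ge Z^\eq$. The action $S^\eq$ is a nonnegative quadratic form in $\mu$, and it is invariant under translations in space and time. For any path of duration $t$,
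\begin{equation}\label{Crude}
S^\eq\le4N\int_0^t\!\!\int_0^t\frac{dt_1\,dt_2}{\sqrt{4\pi\nu|t_1-t_2|}}\le4N^{5/2}t^{3/2}.
\end{equation}

Let $u$ be the first time after $t_w$ at which the particles meet, and set $s_0=N^{-6}$. Let $W(du)$ be its distribution on $[t_w,t_w+s_0]$, weighted by $\exp(-S^\eq-\int g|\rho|)$ evaluated on $[0,u]$. Call its total mass $W_0\le1$.

Exchanging the two particles after time $u$ preserves the path measure, the Coulomb term, and the actions of the two separate pieces. It reverses the sign of the cross term between the pieces. Since $\cosh\ge1$, we obtain
\begin{equation}
Z^\eq(t)\ge\int W(du)\,Z^\eq(t-u),\qquad t>t_w+s_0 .
\end{equation}
At fixed $N$, $Z^\eq$ has a positive lower bound on $(0,t_w+s_0]$. Induction then shows that $Z^\eq(t)/W_0^{t/t_w}$ has a positive lower bound for all $t$. Thus $\Lambda_+\le-t_w^{-1}\log W_0$.

For $t\in[t_w,t_w+s_0]$, every path that contributes to $Z^\eq(t)$ has $u\le t$. By Eq.~(\ref{Crude}) and the triangle inequality for $\sqrt{S^\eq}$, removing the piece $[u,t]$ changes the action by $o(1)$. Hence $Z^\eq(t)\le C\int_{u<t}W(du)\,(t-u)^{-1/2}$. Integrating over $t$ bounds $W_0$ from below, and gives
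\begin{equation}\label{OneWindow}
\Lambda_+\le-\frac1{t_w}\log\min_{t_w\le t\le t_w+s_0}Z^\eq(t)+o(1).
\end{equation}

\emph{Reduction to an operator norm.} Keep only paths that stay in a fixed interval $J=(-L,L)$. For these paths we can put the bath on a circle of length $4L$. The images change $S^\eq$ by at most $N^Ce^{-cN}$, because $\nu t\le2/N$. Dropping all modes with $|k|>k_{\max}$ changes it by at most $CNt/(\nu k_{\max})$, which is $o(1)$ for $k_{\max}\ge N^7$. The action that remains is $-\log\langle e^{-i\Theta_A}\rangle$, for the finite-dimensional Ornstein-Uhlenbeck process
\begin{equation}\label{OU}
dA=-\Omega_0A\,dt+\frac2N\,d\mathcal W,\qquad\Omega_0=\nu k^2 .
\end{equation}
Here $\mathcal W$ is a standard Wiener process in the space of retained modes. The modes with $k\ne0$ start in equilibrium, with variance $2N/k^2$. The constant mode does not affect $A'$, and we start it with unit variance. We denote the law of this process by $\mathbb P$.

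For each realization of $A$,
\begin{equation}\label{Positive}
\int_Jdx\int_Jdy\,K_A(t,0)(y,y;x,x)\ge\|K_A(t,0)\| .
\end{equation}
To prove this, replace $\int g|\rho|\,dt$ by a Riemann sum. Each factor $e^{-c|\rho|}$ is the average of $e^{i\xi x_1}e^{-i\xi x_2}$ over a Cauchy variable $\xi$. Up to the scalar $e^{\e_0t}$, the propagator is then an average of $\mathsf k\otimes\mathsf k^*$, where $\mathsf k$ is a one-particle kernel. The left side of Eq.~(\ref{Positive}) is the average of the squared Hilbert-Schmidt norm of $\mathsf k$. The right side is at most the average of its squared operator norm. The kernels converge boundedly as the Riemann sum is refined, which proves Eq.~(\ref{Positive}).

Averaging over the starting point in $J$, we conclude that
\begin{equation}\label{NormBound}
Z^\eq(t)\ge c\,e^{-\e_0t}\big\langle\|K_A(t,0)\|\big\rangle .
\end{equation}
The quantity being averaged is now positive, so we may keep only quiet histories of the bath. The last lemma gives their probability.

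\medskip\noindent\textbf{Lemma 3.} \emph{Let $q$ be smooth and strictly positive on the circle. Set $V=\frac34\kappa q^{-1/4}$ and fix $\delta>0$. Let $\mathcal G$ be the event that}
\begin{equation}\label{Good}
\left|\int_0^x\!A(m,y)\,dy\right|\le N^{-0.4},\qquad
|A(t,x)-A(m,x)|\le N^{-0.2},\qquad
\left|\int_0^x\!\left[A(m,y)^2-V(y)\right]dy\right|\le\delta
\end{equation}
\emph{for all integers $0\le m\le t_w$, all $t\in[m,m+1]$, and all $x\in J$. If $k_{\max}(N)$ is large enough, then}
\begin{equation}
\log\mathbb P(\mathcal G)\ge-t_w\left[\frac\kappa4\oint q^{3/4}dx+o(1)\right].
\end{equation}

\emph{Propagation in a quiet bath.} Fix $\epsilon>0$. Appendix~\ref{AppVar} provides a length $L$ and normalized trial states $\Phi_N$ supported in $J\times J$. Their densities converge in $L^1$ to a continuous function $n$, and
\begin{equation}\label{Trial}
\limsup_N\cE(\Phi_N)+\kappa\int n^{3/4}\le E(g_*)+\epsilon .
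\end{equation}
Choose $q\ge n$ in Lemma 3 with $\kappa\oint q^{3/4}\le\kappa\int n^{3/4}+\epsilon$. Since $nV\le\frac34\kappa q^{3/4}$, the lowest eigenvalue $\lambda_V$ of $H[V]$ satisfies
\begin{equation}\label{lambdaV}
\lambda_V+\frac\kappa4\oint q^{3/4}\le E(g_*)+2\epsilon+o(1).
\end{equation}
On $\mathcal G$, Lemma 1 shows that each of the propagators $K_A(m+1,m)$ differs from $e^{-H[V]}$ by at most $\delta'=C\delta+o(1)$ in norm. We must check that these errors cannot make their long product much smaller.

Let $M'$ be an upper bound on $\lambda_V+\epsilon$ that is independent of $N$. The number of eigenvalues of $H[V]$ below $M'$ is bounded independently of $N$. If $\e_0\le M'$, this follows by comparison with the Dirichlet Laplacian. If $\e_0>M'$, we use $H[V]\ge-\frac12\partial_R^2+(-2\partial_\rho^2+g|\rho|-\e_0)$ on the strip $|R|<L$. Only the ground state in $\rho$ then contributes, because the Airy gap exceeds $\e_0$.

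Consequently $[\lambda_V,\lambda_V+\epsilon]$ contains an interval $(\lambda,\lambda')$ with no spectrum, whose width is bounded below independently of $N$. Let $\Pi$ project onto the spectrum at or below $\lambda$, and let $K=K_A(m+1,m)$. If $\|(1-\Pi)F\|\le\|\Pi F\|$, then
\begin{equation}
\|\Pi KF\|\ge(e^{-\lambda}-2\delta')\|\Pi F\|,\qquad
\|(1-\Pi)KF\|\le(e^{-\lambda'}+2\delta')\|\Pi F\| .
\end{equation}
For small $\delta$, the vector $KF$ again satisfies the condition on $F$, and we can iterate. Thus on $\mathcal G$, for $t\le t_w+1$,
\begin{equation}
\|K_A(t,0)\|\ge\|K_A(t_w+1,0)\|\ge\left(e^{-\lambda_V-\epsilon}-2\delta'\right)^{t_w+1}.
\end{equation}
Combine this with Lemma 3 and Eqs.~(\ref{OneWindow}), (\ref{NormBound}), and (\ref{lambdaV}). We find $\Lambda_+\le\e_0+E(g_*)+3\epsilon+O(\delta)+o(1)$. Sending $\delta$ and then $\epsilon$ to zero completes the proof of Eq.~(\ref{Goal}).

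\section{Discussion and Conclusion}\label{Discussion}

\subsection{Self-trapping and rephasing}

We have obtained the long-time dephasing rate due to a slow diffusive bath, with or without Coulomb noise. In both cases the optimal density in Eq.~(\ref{Edef}) is proportional to $\cos^8(\pi x/\ell)$ on a finite interval, with $\ell\propto\beta^{-1/9}$. Outside this interval the optimal bath is left undisturbed. The Coulomb bath binds the two halves of the loop into a pair, which reduces the cost of confinement by a factor of four. This accounts for the factor $4^{-1/9}$ in Eq.~(\ref{Constants}). The SCBA assumes a homogeneous bath at its equilibrium noise level, and so it misses the quiet region.

\subsection{Scope of the result}

Eq.~(\ref{Main}) takes $\eta\to\infty$ first and $\beta\to0$ second. We have not computed the rate at $\beta\sim1$ or the size of the $o(1)$ correction.

The estimate in Sec.~\ref{Results} suggests that the asymptotic decay sets in at $\eta\sim\beta^{-5/9}(D/\Gamma_t^2)^{1/3}$, when the Cooperon is already small. We therefore expect the zero-field conductivity correction, which is proportional to $\int\cc(\eta)\,d\eta$, to be governed by earlier times. We have not evaluated it. A magnetic field multiplies the integrand by $e^{-\eta/\tau_B}$, with $1/\tau_B\propto B^2$. Our rate fixes the radius of convergence of the resulting weak-field series in $1/\tau_B$.

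Finally, the theorem concerns the Gaussian, classical, scalar bath in Eq.~(\ref{Sdef}). It does not include higher-order interference corrections. In a microscopic system, non-Gaussian fluctuations such as the voids of Refs.~\cite{Voids1,Voids2,Voids3} may take over at still later times. Locating that crossover is a natural next problem.

\appendix

\section{The variational problem}\label{AppVar}

Since $\nabla^2=\frac12\partial_R^2+2\partial_\rho^2$ with $\partial_R=\partial_1+\partial_2$, we have
\begin{equation}\label{COM}
\|\partial_R\Phi\|^2\le2\cE(\Phi).
\end{equation}
When we differentiate $n_\Phi$, we may replace the derivative of either argument of $\Phi$ by $\partial_R$, because the extra term is a total derivative. The Cauchy-Schwarz inequality, applied as in Ref.~\cite{HO}, gives
\begin{equation}\label{HO}
\|(\sqrt{n_\Phi})'\|^2\le2\|\partial_R\Phi\|^2\le4\cE(\Phi),\qquad
\|(\sqrt{n_\Phi})'\|^2\le\|\nabla\Phi\|^2 .
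\end{equation}
Write $n_\Phi=2\varphi^2$, set $B=2^{3/4}\kappa=8I/3\pi$, and define
\begin{equation}
\mathsf e(y)=\inf_{\varphi\ge0,\ \|\varphi\|=1}\int\left(y\varphi'^2+B\varphi^{3/2}\right)dx .
\end{equation}
Eq.~(\ref{HO}) gives $E(0)\ge\mathsf e(2)$, and $E(g)\ge\mathsf e(1/2)$ for every $g$.

The value of $\mathsf e(y)$ is a case of Sz.-Nagy's inequality \cite{Nagy}, whose short proof we include. Let $m=\max\varphi$. Subtract $Bm^{-1/2}\varphi^2$ from the integrand and use the inequality of arithmetic and geometric means:
\begin{equation}
\int\left(y\varphi'^2+B\varphi^{3/2}\right)\ge\frac B{\sqrt m}+4\sqrt{yB}\int_0^m\!\sqrt{z^{3/2}-z^2/\sqrt m}\;dz
=\frac B{\sqrt m}+\frac{5\pi}{16}\sqrt{yB}\,m^{7/4}.
\end{equation}
The right side is smallest at $m^{9/4}=(32/35\pi)\sqrt{B/y}$. Equality holds for $\varphi=m\cos^4(\pi x/\ell)$ on $|x|\le\ell/2$, with $\ell=4\pi m^{1/4}\sqrt{y/B}$. This function is normalized for precisely that value of $m$. Therefore
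\begin{equation}
\mathsf e(y)=\frac97\left(\frac{35\pi}{32}\right)^{2/9}y^{1/9}B^{8/9}.
\end{equation}
The state $\varphi(x_1)\varphi(x_2)$ shows that $E(0)=\mathsf e(2)$. For $g\to\infty$, take $\Phi=\varphi(R)\phi_0(\rho)$, where $\phi_0$ is the Airy ground state, smoothly cut off at $|\rho|\sim1$. Then $\cE(\Phi)\to\frac12\|\varphi'\|^2$ and $n_\Phi\to2\varphi^2$, so $E(\infty)=\mathsf e(1/2)$. This proves Eq.~(\ref{Constants}). It also gives Eq.~(\ref{Trial}) for $g_*=\infty$.

For finite $g_*$, Eq.~(\ref{Trial}) follows by cutting off and smoothing a near minimizer of $E(g_*)$. In addition,
\begin{equation}
E(g)+\e_0(g)\ge\min(1,g/g_*)\,[E(g_*)+\e_0(g_*)],
\end{equation}
where the minimum is read as one if $g_*=0$. Thus $\liminf E(g)\ge E(g_*)$ in all cases.

\section{Proof of Lemma 1}\label{AppHom}

\subsection{Exchange symmetry}

Write $F=F_e+F_o$ for the parts that are even and odd under $x_1\leftrightarrow x_2$. They decouple in $\cE$ and in $\mathcal D(F)\equiv\cE(F)+\e_0\|F\|^2\ge\|\nabla F\|^2$. The lowest odd Airy level is $\e_0|\alpha_0/\alpha_0'|\ge2\e_0$. Hence
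\begin{equation}\label{Parity}
\e_0\|F_o\|^2\le\cE(F),\qquad\mathcal D(F_o)\le2\cE(F).
\end{equation}

\subsection{Small perturbations}

Consider two evolutions generated by $H_0+U$ and $H_0+U_0$, where the potentials may depend on time and have nonnegative real parts. Suppose that
\begin{equation}\label{Form}
|(G,(U-U_0)F)|\le\delta\left[\sqrt{\cE(G)}\,\|F\|+\|G\|\sqrt{\cE(F)}\right].
\end{equation}
Let $F_0$ be the second solution, with unit initial norm, so that $\int_0^1\cE(F_0)\,dt\le\frac12$. The difference $Y$ between the two solutions obeys
\begin{equation}
\tfrac12\partial_t\|Y\|^2+\cE(Y)\le\delta\sqrt{\cE(Y)}+\delta\|Y\|\sqrt{\cE(F_0)} .
\end{equation}
For $y=\sup_{t\le1}\|Y\|$, this gives $y^2/2\le\delta^2/4+\delta y/\sqrt2$. So the propagators differ by at most $2\delta$ at $t=1$.

For $U-U_0=f'(x_1)+f'(x_2)=\partial_R[f(x_1)+f(x_2)]$, integration by parts and Eq.~(\ref{COM}) give Eq.~(\ref{Form}) with $\delta=C\delta_3$. This proves the last assertion of the lemma.

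For $U-U_0=i[f'(x_1)-f'(x_2)]$ with $f=A-A_*$, the perturbation is odd. It only connects $G_o$ to $F_e$ and $G_e$ to $F_o$. Integration by parts bounds the first of these terms by $\sqrt2\,\delta_2(\|\nabla G_o\|\|F_e\|+\|G_o\|\|\nabla F_e\|)$. By Eq.~(\ref{Parity}),
\begin{equation}
\|\nabla G_o\|\le\sqrt{2\cE(G)},\qquad
\|G_o\|\|\nabla F_e\|\le\|G\|\sqrt{\cE(F)}+\sqrt{\cE(G)}\,\|F\| .
\end{equation}
The second term is symmetric. Thus Eq.~(\ref{Form}) holds with $\delta=C\delta_2$, and it remains to prove Eq.~(\ref{L1a}) for the static field $A=A_*$.

\subsection{Static field}

Let $\chi=a(x_1)-a(x_2)$. The generator is $H=H_0+i\nabla^2\chi$, and $H_*\equiv H[A_*^2]=H_0+|\nabla\chi|^2$. Direct differentiation gives $e^{i\chi}(H-z)e^{i\chi}=H_*-z+\mathcal R$, where
\begin{equation}
(G,\mathcal RF)=\int\left(e^{2i\chi}-1\right)\left[\nabla G^*\!\cdot\nabla F+\left(g|\rho|-\e_0+|\nabla\chi|^2-z\right)G^*F\right].
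\end{equation}
Set $\vartheta=\delta_1\sqrt{1+\e_0}$. We may assume that $\vartheta$ is small, since both operators in Eq.~(\ref{L1a}) are contractions. Let $z$ lie outside the open sector $|\arg(z+1)|<\pi/4$, so that $|z|\ge1/\sqrt2$. Define $\|F\|_z^2=(F,(H_*+|z|)F)$.

The terms containing $|\nabla\chi|^2-z$ contribute at most $C\delta_1\|G\|_z\|F\|_z$. In the other terms, write $e^{2i\chi}-1=(\cos2\chi-1)+i\sin2\chi$. The cosine part contributes at most $C\delta_1^2\sqrt{\mathcal D(G)\mathcal D(F)}\le C\vartheta^2\|G\|_z\|F\|_z$. The sine part is odd under exchange. It contributes at most
\begin{equation}
C\delta_1\left[\sqrt{\mathcal D(G_o)\mathcal D(F_e)}+\sqrt{\mathcal D(G_e)\mathcal D(F_o)}\right]\le C\vartheta\|G\|_z\|F\|_z,
\end{equation}
by Eq.~(\ref{Parity}). Altogether $|(G,\mathcal RF)|\le C\vartheta\|G\|_z\|F\|_z$.

Outside the sector, $\|(H_*+|z|)(H_*-z)^{-1}\|\le C$. The Neumann series in $\mathcal R$ therefore converges. Since also $|e^{i\chi}-1|\le2\delta_1$, we get
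\begin{equation}
\left\|(H-z)^{-1}-(H_*-z)^{-1}\right\|\le C\vartheta/|z| .
\end{equation}
Multiplying by $e^{-z}$ and integrating along the boundary of the sector gives $\|e^{-H}-e^{-H_*}\|\le C\vartheta$. This proves the lemma.

\section{Proof of Lemma 2}\label{AppDet}

Let $X>0$ and $Y\ge0$ be matrices. The Golden-Thompson inequality \cite{GT}, $\Tr e^{-t(X+Y)}\le\Tr e^{-tX}e^{-tY}$, gives
\begin{equation}
\log\frac{\det(X+Y)}{\det X}=\int_0^\infty\frac{dt}t\Tr\left[e^{-tX}-e^{-t(X+Y)}\right]
\ge\sum_\alpha\big(f_\alpha,\log(1+b_\alpha Y)f_\alpha\big).
\end{equation}
Here $Xf_\alpha=b_\alpha^{-1}f_\alpha$, with orthonormal $f_\alpha$. Written as a bound on $\log\det(1+X^{-1/2}YX^{-1/2})$, the inequality extends by continuity to the case where some $b_\alpha$ vanish.

Now let $A=\sum_\alpha\sqrt{b_\alpha}\,\xi_\alpha f_\alpha(t,x)$ be a finite sum, with independent unit Gaussians $\xi_\alpha$ and real orthonormal $f_\alpha$. The restrictions of the $f_\alpha$ to the level sets of $q$ span a finite-dimensional space. This space contains every $f_\alpha$ and is invariant under multiplication by $q$. Taking $Y=2q$ on it gives
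\begin{equation}
-\log\left\langle e^{-\int qA^2}\right\rangle\ge\frac12\sum_\alpha\int f_\alpha^2\log(1+2b_\alpha q).
\end{equation}
Apply this to periodic approximations of the $A_j$, for which the $f_\alpha$ are products of $e_j(t)$ with sines and cosines in $x$. As the period grows, the covariance converges uniformly on the support of $q$, and the mode sum becomes the integral in Eq.~(\ref{L2}).

\section{Proof of Lemma 3}\label{AppQuiet}

We compare $\mathbb P$ with the law $\mathbb P_q$ of a stationary process in which $\mathcal G$ is typical. It is obtained from Eq.~(\ref{OU}) by replacing $\Omega_0$ with
\begin{equation}
\Omega=\left(\Omega_0^2+8q/N^2\right)^{1/2},
\end{equation}
where $q$ is projected onto the retained modes. With $p=k/N$, its equal-time covariance is
\begin{equation}\label{Cov}
\Cov_q=\frac2{N^2}\Omega^{-1}=\frac2N\int_{-\infty}^\infty\frac{dv}\pi\left(p^4+v^2+8q\right)^{-1}\le\frac CN\left(1+p^4\right)^{-1/2}.
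\end{equation}
As $k_{\max}\to\infty$ at fixed $N$, the resolvents increase to their untruncated values, and $\Cov_q$ converges in trace norm. We choose $k_{\max}\ge N^7$ so that the difference in trace norm is less than $1/N$.

\subsection{Local variance}

Consider the untruncated operator. Let $u_k$ be a normalized plane wave, and let $d(x)=(k/N)^4+v^2+8q(x)$. Every derivative of $1/d$ is $O(d^{-2})$. Therefore
\begin{equation}
\left(N^{-4}\partial_x^4+v^2+8q\right)\frac{u_k}d=u_k+r_k,\qquad
\|r_k\|\le\frac CN\frac{(1+|p|)^3}{(1+v^2+p^4)^2}.
\end{equation}
The resolvent is bounded, so it maps $u_k$ to $u_k/d+O(\|r_k\|)$. The error contributes $O(1/N)$ to the trace of Eq.~(\ref{Cov}). For any bounded function $f$, we obtain
\begin{equation}\label{Weyl}
\Tr f\Cov_q\to\oint dx\,f\int\frac{dp}\pi\frac1{\sqrt{p^4+8q}}=\oint dx\,f\,\frac{2I}\pi(8q)^{-1/4}=\oint dx\,fV .
\end{equation}

\subsection{The event $\mathcal G$ is typical for $\mathbb P_q$}

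By Eq.~(\ref{Cov}), $\int_0^xA$ has variance at most $C/N$, and $A(t,x)-A(t,y)$ has variance at most $CN|x-y|$. For a time difference $u\le1$, operator monotonicity gives
\begin{equation}
\Omega^{-1}\left(1-e^{-u\Omega}\right)\le C\left(\Omega^2+u^{-2}\right)^{-1/2}\le C\left(\Omega_0^2+u^{-2}\right)^{-1/2}.
\end{equation}
The variance of $A(t+u,x)-A(t,x)$ is then at most $CN^{-2}\sum_k(\nu^2k^4+u^{-2})^{-1/2}\le C\sqrt{u/N}$. By Eq.~(\ref{Borell}), the first two conditions in Eq.~(\ref{Good}) fail at a given $m$ with probability smaller than any power of $N$.

The mean of $\int_0^xA^2$ tends to $\int_0^xV$, by Eq.~(\ref{Weyl}). Its variance is at most $2\Tr\Cov_q^2\le C/N$. Each centered absolute moment of a Gaussian quadratic form is bounded by a constant times the corresponding power of its standard deviation \cite{Janson}. A deviation of fixed size therefore also has probability smaller than any power of $N$. Since the integral is monotone in $x$, it suffices to check a fixed finite set of points. A union bound over $m$ gives $\mathbb P_q(\mathcal G)\to1$.

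\subsection{Relative entropy}

Let $\mathcal S$ be the relative entropy of $\mathbb P_q$ with respect to $\mathbb P$ on $[0,t_w+1]$. For the initial Gaussian laws, each mode variance under $\mathbb P_q$ is at most its value under $\mathbb P$. Also $\Cov_q\ge(2/N)(p^4+C)^{-1/2}$. The initial laws thus contribute at most
\begin{equation}
\frac14\sum_{k\ne0}\log\left(1+Cp^{-4}\right)+C\log N=O(N)=o(t_w).
\end{equation}
By Girsanov's formula, the contribution per unit time is
\begin{equation}\label{Rate}
\frac{N^2}8\Tr\left[(\Omega-\Omega_0)\Cov_q(\Omega-\Omega_0)\right]
=\frac12\Tr(\Omega-\Omega_0)-\Tr q\Cov_q
=\int_0^1dy\,\Tr q\Cov_{yq}-\Tr q\Cov_q .
\end{equation}
The integrand is at most its untruncated value, which is bounded by $Cy^{-1/2}$ uniformly in $N$. Eq.~(\ref{Weyl}) and dominated convergence show that the upper limit of Eq.~(\ref{Rate}) is at most
\begin{equation}
\left(\int_0^1y^{-1/4}dy-1\right)\oint qV=\frac\kappa4\oint q^{3/4}.
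\end{equation}
The lemma follows from the entropy inequality $\log\mathbb P(\mathcal G)\ge-(\mathcal S+\log2)/\mathbb P_q(\mathcal G)$.

\end{document}
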